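\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\com}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\Uc}{\mathcal{U}_c}

\title[The connectivity trichotomy for perturbed Blaschke products]{An elementary proof of the connectivity trichotomy for singularly perturbed Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the maps $B_{a,\lambda}(z)=z^3\frac{z-a}{1-\overline{a}z}+\frac{\lambda}{z^2}$ with $0<|a|<1$ and $\lambda\neq0$ small. Canela proved that, when the free critical point escapes, the connectivities of the Fatou components are at most $2$, at most $3$, or finite but unbounded, according to the shape and position of the component containing that point. We give a short proof of this theorem. A count of critical points replaces the quasiconformal methods of earlier proofs, and the argument principle on one round disk produces the components of large connectivity.
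\end{abstract}

\maketitle

\section{Introduction}

The iterates of a rational map $f$ divide the Riemann sphere $\wcom$ into the Fatou set, the largest open set on which they form a normal family, and its complement, the Julia set. The connected components of the Fatou set are the Fatou components. We are interested in their connectivity. For a domain $U\subsetneq\wcom$ this is the number $m(U)$ of components of $\wcom\setminus U$.

Singular perturbations are a natural source of multiply connected Fatou components. McMullen \cite{McM} found Cantor sets of circles among the Julia sets of $z^n+\lambda/z^d$. They occur for small $\lambda\neq 0$ when $1/n+1/d<1$ (see also \cite{DLU}). In that situation an annular Fatou component is mapped onto a disk around the pole $0$, and this disk is mapped onto the immediate basin of $\infty$.

Canela \cite{Can1} applied the same kind of perturbation to a Blaschke product:
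\begin{equation}\label{family}
B_a(z)=z^3\frac{z-a}{1-\overline{a}z},\qquad B_{a,\lambda}(z)=B_a(z)+\frac{\lambda}{z^2},
\end{equation}
with $a\in\dis^*=\dis\setminus\{0\}$ and $\lambda\in\com^*=\com\setminus\{0\}$. The map $B_a$ has one critical point $c_-(a)$ in $\dis^*$. It is simple, so it continues to a critical point $c_-(a,\lambda)$ of $B_{a,\lambda}$ which tends to $c_-(a)$ as $\lambda\to0$. We write $A(\infty)$ for the basin of the superattracting fixed point $\infty$ of $B_{a,\lambda}$, and $A^*(\infty)$ for its immediate basin. A domain $U\subset\com^*$ \emph{surrounds} $0$ if it contains a Jordan curve enclosing $0$ or, equivalently, if $0$ and $\infty$ lie in different components of $\wcom\setminus U$.

A periodic Fatou component of a rational map has connectivity $1$, $2$ or $\infty$ (see \cite{Bear}). Baker, Kotus and L\"u \cite{BKL} realized each finite connectivity by a preperiodic component, with a map that depends on the connectivity. The main theorem of \cite{Can1} gives a condition under which a single map has components of unbounded finite connectivity. Our purpose is to simplify its proof.

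\begin{thmA}[Canela]
For every $a\in\dis^*$ there is $\mathcal{C}(a)>0$ with the following property. Suppose that $0<|\lambda|<\mathcal{C}(a)$ and $c_-(a,\lambda)\in A(\infty)$. Then the component $\Uc$ of $A(\infty)$ containing $c_-(a,\lambda)$ is not $A^*(\infty)$, and exactly one of these cases occurs.
\begin{enumerate}[a)]
\item $\Uc$ is simply connected, and every Fatou component of $B_{a,\lambda}$ has connectivity $1$ or $2$.
\item $\Uc$ is multiply connected and does not surround $0$, and every Fatou component has connectivity $1$, $2$ or $3$.
\item $\Uc$ is multiply connected and surrounds $0$, and the connectivities of the Fatou components are finite but unbounded.
\end{enumerate}
\end{thmA}

All three cases are realized \cite{Can2}. Canela, Jarque and Paraschiv \cite{CJP} treated a larger family and studied which connectivities appear in case c). The values $2^n+2$ obtained below are among theirs.

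Our proof differs from the earlier ones in three places.

\begin{itemize}
\item Both \cite{Can1} and \cite{CJP} begin by showing that $A^*(\infty)$ is a quasidisk. They construct curves from a B\"ottcher coordinate, and then use quasiconformal surgery \cite[Theorem 2.5]{Can1} or the stability of a family of polynomial-like maps \cite[Proposition 3.1]{CJP}. We observe that seven of the ten critical points lie outside $A^*(\infty)$. A map of degree $4$ over a disk needs the remaining three, and none is left to create a hole. We need no information on the boundary of any Fatou component.

\item The asymptotic formulas for the small zeros and critical points (\cite[Proposition 2.3]{Can1}, \cite[Lemma 3.3]{CJP}) are not needed. Their order of magnitude suffices.

\item In \cite[Proposition 3.1]{Can1}, case c) is prepared by locating the three boundary curves of $\Uc$, cutting out four regions, and finding the image and degree of each. We use only the round disk $|z|<|\lambda|^{1/5}$, in which the map has a double pole and no zero.
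\end{itemize}

Several ingredients are retained from earlier work. The components $T_0$ and $A_0$, the estimates which produce them, and the propagation of connectivity by the Riemann--Hurwitz formula are as in \cite{Can1}, following \cite{McM,DLU}. The idea of filling the holes of a component and pulling back the resulting disk appears in \cite{Can1} and \cite[Lemma 2.4]{Can2}. Exhausting an immediate basin by preimages of a disk is classical.

In Section~\ref{prelim} we locate the critical points. Theorem~A is proved in Section~\ref{fatou}. Section~\ref{compl}, on which that proof does not depend, recovers the two further assertions in the longer version \cite[Theorem 3.2]{Can1} of the theorem. We do not treat the separate result \cite[Theorem B]{Can1} on the components of the Julia set.

\section{Preliminaries}\label{prelim}

Zeros, poles, preimages and critical points are counted with multiplicity, and $\dis_s=\{|z|<s\}$. Recall that a rational map $g$ sends each Fatou component $U$ onto a Fatou component, and that $U$ is a component of $g^{-1}(g(U))$. Besides basic complex analysis and plane topology, the proof of Theorem~A uses two textbook results.

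\begin{thm}[Riemann--Hurwitz formula, see \cite{Bear,Ste}]\label{RH}
Let $g$ be a non-constant rational map, $V\subsetneq\wcom$ a domain of finite connectivity, and $U$ a component of $g^{-1}(V)$. Then $U$ has finite connectivity and $g:U\to V$ is proper. If its degree is $k$ and $U$ contains $\nu$ critical points, then
\[
m(U)-2=k\,(m(V)-2)+\nu .
\]
\end{thm}

When $\nu\le 1$ we have $k\geq\nu+1$, so the formula gives
\begin{equation}\label{disk}
m(V)=1\ \text{ and }\ \nu\le1\quad\Longrightarrow\quad m(U)=1\ \text{ and }\ k=\nu+1.
\end{equation}

\begin{thm}[{\cite[Theorems 8.6 and 19.1]{Mi}}]\label{hyp}
If every critical orbit of a rational map of degree at least $2$ converges to an attracting cycle, then the Fatou set is the union of the basins of these cycles.
\end{thm}

\subsection{The unperturbed maps}

Fix $a\in\dis^*$. The M\"obius factor in \eqref{family} preserves $\dis$, so
\begin{equation}\label{cube}
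|B_a(z)|\le|z|^3\ \text{ if } |z|\le1,\qquad |B_a(z)|\geq|z|^3\ \text{ if } |z|\geq1 .
\end{equation}
The only zero of $B_a$ in $\dis^*$ is simple, so it is not $c_-(a)$. Hence we can fix constants $r$, $R$ and $M$, depending only on $a$, with
\begin{equation}\label{radii}
0<|B_a(c_-(a))|<|c_-(a)|<r<1<R<1/|a|,\qquad M=2/|a|.
\end{equation}

\subsection{The perturbed maps near the origin and near infinity}

From now on we write $f=B_{a,\lambda}$, $c=c_-(a,\lambda)$, $A^*=A^*(\infty)$ and $\rho=|\lambda|^{1/5}$. The poles of $f$ are $\infty$, $1/\overline{a}$ and $0$, of orders $3$, $1$ and $2$. Thus $f$ has degree $6$ and ten critical points, and $0$ is a simple critical point. Consider the round sets
\[
N=\{\rho/M\le|z|\le M\rho\},\qquad \Delta=\{|z|<2M^3\rho^3\},\qquad \Omega=\wcom\setminus\overline{\dis_R}.
\]

\begin{lemma}\label{estimates}
There is $\mathcal{C}(a)>0$ such that, for $0<|\lambda|<\mathcal{C}(a)$:
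\begin{enumerate}[a)]
\item $f(N)\subset\Delta$, $f(\Delta)\subset\Omega$ and $f(\Omega)\subset\Omega\subset A(\infty)$;
\item $f(\partial\dis_r)\subset\dis_r$ and $\rho<|f(c)|<|c|<r$;
\item $N$ contains at least five zeros and at least five critical points of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\lambda$ we have $N\cup\Delta\subset\dis$, and \eqref{cube} yields
\begin{align*}
|f(z)|&\le M^3\rho^3+M^2\rho^3<2M^3\rho^3 &&\text{on } N,\\
|f(z)|&\geq (4M^6\rho)^{-1}-1>R &&\text{on } \Delta,\\
|f(z)|&\geq |z|^3-|\lambda|\geq R|z| &&\text{on } \Omega.
\end{align*}
This proves a). As $\lambda\to0$, we have $c\to c_-(a)$, and $f\to B_a$ locally uniformly on $\dis^*$. So b) follows from \eqref{cube} and \eqref{radii}.

The zeros and the critical points of $f$ in $\dis^*$ are, respectively, the solutions of
\[
-z^2B_a(z)=\lambda\qquad\text{and}\qquad \tfrac12z^3B_a'(z)=\lambda .
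\]
The left-hand sides are $az^5+O(z^6)$ and $-\frac32az^5+O(z^6)$. By Rouch\'e's theorem each equation has five solutions which tend to $0$ with $\lambda$. Along them $|z|^5/|\lambda|$ tends to $1/|a|$ and to $2/(3|a|)$, respectively. Both limits lie strictly between $M^{-5}$ and $M^5$, which gives c).
\end{proof}

This is the constant of Theorem~A, and we assume $0<|\lambda|<\mathcal{C}(a)$ in the rest of the paper. By a), the connected sets $\Delta$ and $N$ lie in $A(\infty)$. Let $T_0\supset\Delta$ and $A_0\supset N$ be the Fatou components containing them. Then
\begin{equation}\label{chain}
f(A_0)=T_0,\qquad f(T_0)=f(A^*)=A^*,\qquad \partial\dis_\rho\subset A_0 .
\end{equation}

\begin{thm}\label{skeleton}
The components $A^*$, $T_0$ and $A_0$ are distinct and have connectivities $1$, $1$ and $2$. The map $f:A_0\to T_0$ has degree $5$. The point $c$ lies outside $A^*\cup T_0\cup A_0$. It is a simple critical point, and it is the only critical point outside this union.
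\end{thm}

\begin{proof}
Put $\Omega_0=\Omega$ and let $\Omega_{n+1}$ be the component of $f^{-1}(\Omega_n)$ containing $\infty$. These domains increase, because $f(\Omega)\subset\Omega$. Their union is $A^*$: a path in $A^*$ starting at $\infty$ is mapped into $\Omega$ by some $f^n$, and then it lies in $\Omega_n$.

If $\Omega_n$ misses $\overline{\dis_r}$, then $\Omega_{n+1}$ misses $\partial\dis_r$ by Lemma~\ref{estimates}~b). Being connected, it misses $\overline{\dis_r}$ too. By induction $A^*\cap\overline{\dis_r}=\emptyset$. In particular $T_0\neq A^*$, and then \eqref{chain} shows that $A_0$ differs from both. Since $\partial\dis_\rho\subset A_0$, it follows that $T_0\subset\dis_\rho$ and $m(A_0)\geq2$. The inequalities $\rho<|f(c)|<r$ now give $f(c)\notin A^*\cup T_0$, so $c\notin A^*\cup T_0\cup A_0$.

We have found seven critical points outside $A^*$, namely $0$, $c$ and five in $N$. So $\Omega_{n+1}$ contains $\nu\le3$ critical points. It contains the poles $\infty$ and $1/\overline{a}$ but not $0$, so $f:\Omega_{n+1}\to\Omega_n$ has degree $4$. If $m(\Omega_n)=1$, Theorem~\ref{RH} gives
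\[
1\le m(\Omega_{n+1})=\nu-2\le1 .
\]
By induction every $\Omega_n$ is simply connected, and $\nu=3$. Hence the increasing union $A^*$ is simply connected and contains three critical points.

This accounts for all ten critical points. Therefore $c$ is simple, $A_0$ contains exactly five, and $T_0$ contains exactly one. By \eqref{disk}, $m(T_0)=1$. Finally, the degree $k$ of $f:A_0\to T_0$ is at least $5$, since $N$ contains five zeros. Theorem~\ref{RH} gives $2\le m(A_0)=7-k$, so $k=5$ and $m(A_0)=2$.
\end{proof}

\section{Connectivity of the Fatou components: proof of Theorem~A}\label{fatou}

Assume from now on that $c\in A(\infty)$. By Theorems~\ref{skeleton} and~\ref{hyp} the Fatou set is $A(\infty)$, so every Fatou component is eventually mapped onto $A^*$. We call a Fatou component $U$ an \emph{ancestor} of $\Uc$ if $f^n(U)=\Uc$ for some $n\geq0$. We first show that only ancestors can have connectivity above $2$. We then study them according to whether or not $\Uc$ surrounds $0$.

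\begin{lemma}\label{finite}
Every Fatou component has finite connectivity. Those which are not ancestors of $\Uc$ have connectivity $1$ or $2$. Moreover, $m(\Uc)\in\{1,3\}$.
\end{lemma}

\begin{proof}
Finiteness follows from $m(A^*)=1$ and Theorem~\ref{RH}, by induction on the number of iterates needed to reach $A^*$. A component $U$ other than $A^*$, $T_0$, $A_0$ and $\Uc$ has no critical point, so $m(U)-2=k\,(m(f(U))-2)$. For such $U$,
\begin{equation}\label{same}
m(f(U))\le2\quad\Longrightarrow\quad m(U)=m(f(U)).
\end{equation}
As $A^*$, $T_0$ and $A_0$ have connectivity at most $2$, the same induction gives the second claim. Since $\Uc\neq A^*$, the component $\Uc$ is not periodic, so $f(\Uc)$ is not one of its ancestors. If $m(f(\Uc))=1$, then $m(\Uc)=1$ by \eqref{disk}. If $m(f(\Uc))=2$, then $m(\Uc)=3$ by Theorem~\ref{RH}.
\end{proof}

\begin{propo}\label{nosurround}
If $\Uc$ does not surround $0$, then all its ancestors are conformally equivalent to it.
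\end{propo}

\begin{proof}
Let $W$ be the union of $\Uc$ and the bounded components of $\com\setminus\Uc$. It is a bounded simply connected domain, and it lies in every simply connected subdomain of $\com$ that contains $\Uc$. Since $\partial W\subset\partial\Uc$ is in the Julia set, a Fatou component which meets $W$ is contained in $W$. As $0,\infty\notin W$, the set $W$ misses $T_0\cup A^*$.

By \eqref{chain}, for $n\geq1$ the set $f^{-n}(W)$ misses $A^*\cup T_0\cup A_0$. So it lies in $\com$ and contains no critical point except possibly $c$. By \eqref{disk} and induction, all its components are simply connected.

Suppose that such a component $W'$ contains $c$. Then $f^n(\Uc)$ meets $W$, so it lies in $W$. Hence $\Uc\subset W'$, and therefore $W\subset W'$. This means that $f^n(W)\subset W$, which is impossible because $W$ is bounded and $c\in W$ escapes to $\infty$.

Thus no $f^{-n}(W)$ with $n\geq1$ contains a critical point. By \eqref{disk}, $f^n$ is injective on each component of $f^{-n}(W)$, and hence on each Fatou component $U$ with $f^n(U)=\Uc$.
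\end{proof}

\begin{propo}\label{surround}
If a Fatou component $V\subset\com^*$ surrounds $0$, then there is a Fatou component $U\subset\com^*$ which surrounds $0$ and satisfies
\[
f(U)=V,\qquad m(U)-2=2\,(m(V)-2).
\]
\end{propo}

\begin{proof}
In $\dis_\rho$ the only pole of $f$ is the double pole $0$. There is no zero, because $|z^2B_a(z)|\le|z|^5<|\lambda|$. The curve $f(\partial\dis_\rho)$ lies in the disk $\Delta\subset T_0$, so it has winding number zero about every point of $V$. By the argument principle, every point of $V$ has exactly two preimages in $\dis_\rho$.

Choose a polygonal Jordan curve $\gamma\subset V$ which encloses $0$ and avoids the critical values. Then $f^{-1}(\gamma)$ is a disjoint union of Jordan curves, each covering $\gamma$. It meets $\dis_\rho$ but not $\partial\dis_\rho$, so one of these curves, say $\gamma'$, lies in $\dis_\rho$. The winding number of $f(\gamma')$ about $0$ is, up to sign, the degree of $f:\gamma'\to\gamma$, so it is not zero. By the argument principle again, $\gamma'$ encloses the double pole $0$, and this degree is $2$.

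Let $U$ be the Fatou component containing $\gamma'$. Its image $V$ is neither $A^*$ nor $T_0$, so $U$ is none of $A^*$, $T_0$, $A_0$. Hence $U$ lies in $\com^*$ and surrounds $0$. It misses $\partial\dis_\rho\subset A_0$, so $U\subset\dis_\rho$. Consequently $f:U\to V$ has degree exactly $2$. Since $|c|>\rho$, there is no critical point in $U$, and Theorem~\ref{RH} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{skeleton}, $\Uc\neq A^*$. The conditions on $\Uc$ in a), b) and c) are mutually exclusive and exhaustive. By Lemma~\ref{finite}, all connectivities are finite, with $m(\Uc)=1$ in case a) and $m(\Uc)=3$ in the other two.

In cases a) and b), $\Uc$ does not surround $0$. By Lemma~\ref{finite} and Proposition~\ref{nosurround}, every Fatou component has connectivity $1$, $2$ or $m(\Uc)$. In case c), apply Proposition~\ref{surround} repeatedly, starting from $\Uc$. This gives a Fatou component of connectivity $2^n+2$ for every $n\geq0$.
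\end{proof}

\section{The critical orbit and the boundaries of the Fatou components}\label{compl}

In \cite[Theorem 3.2]{Can1} the trichotomy comes with two further assertions, which we now recover. We keep the hypotheses of Theorem~A. Since $f:A_0\to T_0$ has degree $5$, the set $f^{-1}(T_0)$ has exactly one other component $D_0$. It is mapped conformally onto $T_0$, so it is simply connected.

\begin{propo}\label{extra}
\leavevmode
\begin{enumerate}[a)]
\item The orbit of $c$ meets exactly one of $D_0$ and $A_0$. In the first case $m(\Uc)=1$, and in the second $m(\Uc)=3$.
\item Every boundary component of every Fatou component is a quasicircle.
\end{enumerate}
\end{propo}

Part b) is the only place where quasiconformal maps appear. Following \cite{CJP}, we prove it with a polynomial-like restriction and two published results. The Straightening Theorem \cite{DH} concerns a proper holomorphic map $E'\to E$ of degree $d\geq2$ between conformal disks with $E'\Subset E$. It says that, near the set of points whose orbits stay in $E'$, the map is quasiconformally conjugate to a polynomial of degree $d$ near its filled Julia set. The second result is that the Julia set of a hyperbolic rational map with exactly two Fatou components is a quasicircle \cite[Theorem VI.2.1]{CG}.

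\begin{proof}
a) All poles lie in $A^*\cup T_0$, so $f^{-1}(A^*)=A^*\cup T_0$. As $f(c)\notin A^*\cup T_0$, the orbit of $f(\Uc)$ reaches $A^*$ through exactly one of $D_0$ and $A_0$. By \eqref{same}, $m(f(\Uc))$ is $1$ or $2$ accordingly. The end of the proof of Lemma~\ref{finite} gives the claim.

b) Let $E=\wcom\setminus\overline{\dis_r}$ and let $E'$ be the component of $f^{-1}(E)$ containing $A^*$. By Lemma~\ref{estimates}~b), $\overline{E'}\subset E$. Thus $f:E'\to E$ has degree $4$. Since $E'$ misses $0$, $c$ and $A_0$, its critical points are the three in $A^*$, and Theorem~\ref{RH} gives $m(E')=1$.

Straighten this map to a quartic polynomial $P$. The domain $A^*$ corresponds to an immediate attracting basin of $P$ which contains all three finite critical points. This basin is mapped onto itself with degree $4$, so it is completely invariant and its boundary is the Julia set of $P$. Hence $P$ is hyperbolic and, by Theorem~\ref{hyp}, has exactly two Fatou components. So its Julia set is a quasicircle, and $\partial A^*$ is one too.

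There are no critical points in the Julia set of $f$. Therefore, if $U$ is a Fatou component with $f^n(U)=A^*$, the map $f^n:\partial U\to\partial A^*$ is a finite covering and is conformal near each point. Each component of $\partial U$ is thus a Jordan curve which is locally a quasiarc, that is, a quasicircle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} I.~N. Baker, J.~Kotus and Y.~L\"u, \emph{Iterates of meromorphic functions III: Preperiodic domains}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 603--618.

\bibitem{Bear} A.~F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Mathematics 132, Springer, 1991.

\bibitem{Can1} J.~Canela, \emph{Singular perturbations of Blaschke products and connectivity of Fatou components}, arXiv:1702.01074 (2017).

\bibitem{Can2} J.~Canela, \emph{Rational maps with Fatou components of arbitrarily large connectivity}, arXiv:1704.00544 (2017).

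\bibitem{CJP} J.~Canela, X.~Jarque and D.~Paraschiv, \emph{Achievable connectivities of Fatou components for a family of singular perturbations}, arXiv:2102.00864 (2021).

\bibitem{CG} L.~Carleson and T.~W. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem{DLU} R.~L. Devaney, D.~M. Look and D.~Uminsky, \emph{The escape trichotomy for singularly perturbed rational maps}, Indiana Univ. Math. J. \textbf{54} (2005), 1621--1634.

\bibitem{DH} A.~Douady and J.~H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem{McM} C.~McMullen, \emph{Automorphisms of rational maps}, in Holomorphic Functions and Moduli I, MSRI Publications 10, Springer, 1988, 31--60.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{Ste} N.~Steinmetz, \emph{Rational Iteration}, de Gruyter Studies in Mathematics 16, de Gruyter, 1993.

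\end{thebibliography}

\end{document}
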